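# Fisher–KPP fronts driven by a moving patch: the front position up to O(1) for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giletti, Girardin and Matano computed the spreading speed of the Fisher–KPP equation with a favourable patch moving at constant speed. This locates the front up to $o(t)$. We locate it up to $O(1)$, for all parameter values including the critical ones, and for general patch profiles. The correction depends on whether the top of the spectrum of a Schrödinger operator is an eigenvalue, a resonance, or neither. At the speed where the front detaches from the patch we find delays of order $t^{1/3}$, logarithmic delays with continuously varying coefficients, and $\log\log t$ terms. We also prove convergence to travelling waves and settle an open case listed by Lam and Wu.

## 1. Introduction

### 1.1 Setting

We study
$$u_t=u_{xx}+f(t,x,u),\qquad u(0,\cdot)=u_0,\qquad x\in\mathbb R .$$
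The datum $u_0\ge0$ is bounded, continuous, not identically zero, and vanishes for large $x$. The function $f$ is measurable and locally Lipschitz in $u$. For some $c,M>0$ it satisfies
$$g(x-ct)s-Ms^2\le f(t,x,s)\le g(x-ct)s\quad(s\ge0),\qquad f(t,x,s)<0\quad(s>1).\tag{A}$$
Here $g\in L^\infty(\mathbb R)$, $\inf g>0$, $g=r_1$ on $(-\infty,0)$ and $g=r_3$ on $(L,\infty)$. The *patch model* of [GGM] is the case $g=r_2>\max(r_1,r_3)$ on $(0,L)$.

In one critical case we also assume that, for some $m>0$,
$$f(t,x,s)\le g(x-ct)s-ms^2\qquad(0\le s\le1).\tag{B}$$
This holds for the logistic nonlinearities that motivate [GGM].

Let $\Lambda\ge\max(r_1,r_3)$ be the top of the spectrum of $H=d^2/dy^2+g$ on $L^2(\mathbb R)$. In the notation of [GGM], $\Lambda=-\lambda_1$. Put
$$\mu=\sqrt{\Lambda-r_1},\qquad \nu=\sqrt{\Lambda-r_3},\qquad \lambda=\frac c2-\mu,\qquad c^\sharp=2\sqrt{r_1}+2\mu .$$
We assume $\mu+\nu>0$. This is automatic in the patch model, and whenever $r_1\ne r_3$.

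### 1.2 Known results

The main theorem of Giletti, Girardin and Matano [GGM, Theorem 2.1] gives the rightward spreading speed in the patch model:
$$c_*=\begin{cases}2\sqrt{r_3},& c<2\sqrt{r_3},\\ c,&2\sqrt{r_3}\le c\le2\sqrt\Lambda,\\ \lambda+r_1/\lambda,&2\sqrt\Lambda<c<c^\sharp,\\ 2\sqrt{r_1},&c\ge c^\sharp.\end{cases}$$
Lam, Nadin and Yu [LNY] proved this formula for continuous positive $g$ with positive limits at $\pm\infty$. Earlier work includes [HS, GL, LY]. These speed results locate the front up to $o(t)$. Forced waves in the locked regime, and their attractivity, were studied by Berestycki and Fang [BF].

Outside the locked regime, the sharpest result I know is due to Lam and Wu [LW]. They treat the logistic equation with a *single upward jump* $r_1<r_3$ and no patch, and they allow the jump to drift logarithmically. They obtain the position up to $O(1)$ and convergence to a wave. They note that their method does not directly handle a transition region. They list the downward jump with $c\ge2\sqrt{r_1}$ as open [LW, Table 2].

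The survey [LWY] adds a further result on logarithmic corrections. I could not consult its statement, so some overlap with it is possible.

### 1.3 New results

Let $\varphi$ solve $H\varphi=\Lambda\varphi$ with $\varphi(0)=1$. We choose it to equal $e^{\mu y}$ on $y\le0$ if $\mu>0$, and to be a multiple of $e^{-\nu y}$ on $y\ge L$ if $\mu=0$.

Then $\varphi>0$. Indeed, if $\varphi$ had a zero, its restriction to the decaying side of that zero would maximise the Rayleigh quotient. It would then be an eigenfunction vanishing on a half-line, which is impossible.

If $\mu\nu>0$, then $\Lambda$ lies above the essential spectrum, so it is an isolated eigenvalue and $\varphi$ decays at both ends. Otherwise $\varphi$ is affine on the half-line where $g=\Lambda$. Define
$$\beta=\begin{cases}0&\text{if }\mu\nu>0\quad\text{(eigenvalue)},\\ 1/2&\text{if the affine part is constant}\quad\text{(resonance)},\\ 3/2&\text{if the affine part is not constant.}\end{cases}$$
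In the patch model these cases are $L>\underline L$, $L=\underline L$ and $L<\underline L$, where $\underline L$ is the explicit critical length of [GGM, Theorem 2.1 and §3.1]. A single jump has $\beta=3/2$.

We say that *the front is at $X(t)$* if
$$\liminf_{t\to\infty}\inf_{0\le x\le X(t)}u>0,\qquad \lim_{z\to\infty}\limsup_{t\to\infty}\sup_{x\ge X(t)+z}u=0 .$$
This implies $\sup\{x:u(t,x)\ge\varepsilon\}=X(t)+O(1)$ for all small $\varepsilon>0$.

**Theorem 1.** *Assume (A). The front is at the following position $X(t)$.*

| Case | Parameters | $X(t)$ |
|---|---|---|
| (a) | $c<2\sqrt{r_3}$ | $2\sqrt{r_3}\,t-\frac{3}{2\sqrt{r_3}}\log t$ |
| (b) | $2\sqrt{r_3}\le c<2\sqrt\Lambda$ | $ct$ |
| (c) | $2\sqrt\Lambda<c<c^\sharp$ | $(\lambda+\frac{r_1}\lambda)t-\frac\beta\lambda\log t$ |
| (d) | $c=c^\sharp$, $\mu>0$ | $2\sqrt{r_1}\,t-\frac{1+\beta}{2\sqrt{r_1}}\log t$ |
| (e) | $c>c^\sharp$ | $2\sqrt{r_1}\,t-\frac{3}{2\sqrt{r_1}}\log t$ |
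| (f) | $c=2\sqrt\Lambda$, $\mu=0$ | $ct-(3\omega^2t/\sqrt{r_1})^{1/3}$ |
| (g) | $c=2\sqrt\Lambda$, $\mu>0$, (B) holds | $ct+\frac1\lambda\log a(t)$ |

*In (f), $\omega=\pi$ if $\beta=3/2$ and $\omega=\pi/2$ if $\beta=1/2$. In (g), put $\theta=2\mu/\lambda$. Then $a(t)$ is given by the next table.*

| | $\beta=0$ | $\beta=1/2$ | $\beta=3/2$ |
|---|---|---|---|
| $\theta>1$ | $t^{-1}$ | $t^{-1/2}(\log t)^{-1}$ | $t^{-3/2}$ |
| $\theta=1$ | $(t\log t)^{-1}$ | $t^{-1/2}(\log t)^{-2}$ | $t^{-3/2}$ |
| $\frac12<\theta<1$ | $t^{-1/\theta}$ | $t^{-1/(2\theta)}$ | $t^{-3/2}$ |
| $\theta=\frac12$ | $t^{-2}$ | $t^{-1}(\log t)^{2}$ | $t^{-3/2}$ |
| $\theta<\frac12$ | $t^{-1/\theta}$ | $t^{-3/(2+2\theta)}$ | $t^{-3/2}$ |

The thresholds $\theta=1$ and $\theta=\frac12$ correspond to $r_1/\Lambda=8/9$ and $r_1/\Lambda=24/25$.

**Theorem 2.** *Consider any case except (b). Suppose in addition that $f(t,x,s)=F(s)$ for $x<ct$, with $F$ concave and $C^2$. In case (a), suppose this for $x>ct+L$ instead. Let $\Phi$ be the decreasing travelling wave of $F$ with speed $c_*$. Then there is a bounded function $x_0(t)$ such that, for every $R$,*
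$$\sup_{z\ge-R}\big|u(t,X(t)+z)-\Phi(z-x_0(t))\big|\to0 .$$
*In case (c) with $\beta=0$, $x_0$ can be taken constant.*

Theorem 1 sharpens [GGM, Theorem 2.1] from $o(t)$ to $O(1)$ for every $(r_1,r_2,r_3,L,c)$. For an upward jump it agrees with [LW]. For a downward jump, cases (e) and (f) answer their open problem, and at $c=2\sqrt{r_1}$ the delay turns out not to be logarithmic. Cases (a) and (b) are easy and are included for completeness. I do not prove that $x_0(t)$ converges outside the stated case.

**Sources of the method.** Comparison with Bramson's solutions behind the heterogeneity is taken from [LW], and the Dirichlet subsolution in Lemma 4 from [HNRR]. The scale $t^{1/3}$ is familiar from critical branching Brownian motion with absorption [Ke, BBS]. The ansatz (10) is a classical one for moving intervals; see [Al]. Case (g) rests on Lemma 6, which replaces the region behind the patch by a nonlinear absorbing boundary condition. Heat equations with such conditions are studied in [Ve].

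## 2. Preliminaries

The positive constants $C,\delta$ may change from line to line. The symbols $\lesssim$ and $\asymp$ denote bounds up to constant factors. Barrier inequalities are asserted for $t\ge T$, with $T$ chosen after all other parameters.

Outside case (b) we prove a stronger estimate. Let $r=r_3$ in case (a) and $r=r_1$ otherwise. Let $\lambda_*$ be the smaller root of $s^2-c_*s+r=0$. Put $\Gamma(z)=e^{-\lambda_*z}$ if $c_*>2\sqrt r$, and $\Gamma(z)=(1+z)e^{-\lambda_*z}$ if $c_*=2\sqrt r$. This is the classical decay rate of KPP waves of speed $c_*$. We show that for all $z\ge0$,
$$\liminf_{t\to\infty}\inf_{0\le x\le X(t)+z}u\ge C^{-1}\Gamma(z),\qquad \limsup_{t\to\infty}\sup_{x\ge X(t)+z}u\le C\,\Gamma(z).\tag{T}$$

### 2.1 Comparison

For $t>0$ we have $0<u\le S:=\max(1,\sup u_0)$. The function $w(t,y)=u(t,y+ct)$ satisfies
$$\mathcal Lw+b(t,y)w^2=0,\qquad \mathcal L=\partial_t-\partial_y^2-c\partial_y-g,\qquad m\le b\le M .$$
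Here $m=0$ if (B) is not assumed. Under (B), we decrease $m$ so that $mS\le\inf g$.

A nonnegative function is a *supersolution* if $\mathcal L\overline w+m\overline w^2\ge0$, and a *subsolution* if $\mathcal L\underline w+M\underline w^2\le0$. Barriers are continuous, but their $y$-derivative may jump: downward for supersolutions and upward for subsolutions. Supersolutions may be multiplied by constants $\ge1$, and subsolutions by positive constants $\le1$. Small constants are subsolutions.

Comparing $u$ with $\varepsilon\cos(x/R)$ on $|x|<\pi R/2$, for large $R$ and small $\varepsilon$, gives
$$\inf_{t\ge1,\ |x|\le R}u>0\quad\text{for every }R.\tag{1}$$

**Lemma 3.**

(i) *Let $\overline w>0$ be a supersolution on $\{t\ge T,\ y\ge\gamma(t)\}$, with $\gamma$ continuous and $\inf_t\overline w(t,\gamma(t))>0$. Then $w(t-T,y)\lesssim\overline w(t,y)$ there.*

(ii) *Let $\underline w$ be a bounded subsolution on $\{t\ge T,\ y\ge-ct\}$ with $\underline w(T,y)\lesssim e^{-\delta y^2}$. Then $w(t+\tau,y)\gtrsim\underline w(t,y)$ there, for some $\tau>0$.*

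*Proof.* For (i), a large multiple of $\overline w$ dominates $w(t-T,y)$ on the parabolic boundary.

For (ii), the inequality $u_t\ge u_{xx}-MSu$ gives $w(T+\tau,y)\gtrsim e^{-\delta y^2}$ for large $\tau$. Also $w(t+\tau,-ct)=u(t+\tau,c\tau)\gtrsim1$ by (1). So a small multiple of $\underline w$ lies below $w(t+\tau,y)$ on the parabolic boundary.

In both cases the maximum principle applies. ∎

These fixed time shifts do not affect the estimates below. The bounded $x$-interval left uncovered in (ii) is handled by (1).

### 2.2 The ground state transform

Let $c\ge2\sqrt\Lambda$, so that $\lambda>0$. Put
$$\kappa=\frac{c^2}4-\Lambda=-(\lambda^2-c\lambda+r_1)\ge0,\qquad \psi=e^{-cy/2}\varphi,$$
$$\mathcal Aq=\varphi^{-2}(\varphi^2q_y)_y,\qquad \mathcal P=\partial_t-\mathcal A .$$
Then $\mathcal L(e^{-\kappa t}\psi q)=e^{-\kappa t}\psi\,\mathcal Pq$. We call $q$ a sub- or supersolution when $e^{-\kappa t}\psi q$ is one.

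The function $\psi$ is bounded on $y\ge0$. On $y\le0$ it is at least $1$, and it equals $e^{-\lambda y}$ there if $\mu>0$. Taking $q$ constant gives
$$w(t,y)\le Ce^{-\kappa t}\psi(y).\tag{2}$$

Let $\zeta(s)=e^s-1-s$ and $y_-=\max(-y,0)$, and define
$$\Xi(y)=\zeta(\mu y_-)+\zeta(\nu(y-L)_+).$$
Then $\mathcal A\Xi$ equals $\mu^2(2-e^{-\mu y})$ for $y<0$, vanishes on $(0,L)$, and equals $\nu^2(2-e^{\nu(y-L)})$ for $y>L$. Hence
$$\mathcal A\Xi\le C-\delta\,\Xi .\tag{3}$$

### 2.3 The homogeneous equation

We use the following theorem of Bramson [Br]. For PDE proofs see [Zh, §1] and, for particular cases, [HNRR, AGX].

**Theorem (Bramson).** *Let $F\in C^2[0,s_F]$ be concave, with $F(0)=F(s_F)=0$ and $F'(0)=r>0$. Let $U_t=U_{xx}+F(U)$, with $U_0\ge0$ continuous, nonincreasing and equal to $s_F$ near $-\infty$. Then $U$ approaches a travelling wave located at $X(t)+O(1)$, uniformly in $x\ge0$, where:*

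- *$X=(k+r/k)t-\frac\beta k\log t$, if $U_0\asymp x^{-\beta}e^{-kx}$ at $+\infty$ with $0<k<\sqrt r$;*
- *$X=2\sqrt r\,t-\frac{1+\beta}{2\sqrt r}\log t$, if $U_0\asymp x^{-\beta}e^{-\sqrt r\,x}$ at $+\infty$ with $\beta<2$;*
- *$X=2\sqrt r\,t-\frac3{2\sqrt r}\log t$, if $U_0\lesssim e^{-kx}$ with $k>\sqrt r$.*

In particular $U$ satisfies (T). We write $U^\pm$ for solutions with the nonlinearities
$$F_-(s)=rs-Ms^2,\qquad F_+(s)=rs-2rS^{-2}(s-S)_+^3 .$$
In a region where $g=r$, the function $\varepsilon U^-$ is a lower barrier for $u$ if $\varepsilon\le1$. The function $KU^+$ is an upper barrier if $K\ge1$, because it solves the linear equation wherever $KU^+<u$.

Finally, let $V\ge0$ be a bounded solution of $V_t=V_{xx}+(r-n(t,x))V$, with $n$ bounded. Let $G_t$ be the heat kernel. The Feynman–Kac formula and Jensen's inequality give
$$V(t,\sigma t)\ge e^{rt}\int G_t(\sigma t-z)V(0,z)\exp\Big(-\int_0^t\mathbb E\,n(s,B_s)\,ds\Big)dz .\tag{4}$$
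Here $B$ is the Brownian bridge from $z$ to $\sigma t$. Thus $B_s$ is Gaussian with mean $\sigma s+z(1-s/t)$ and variance at most $2s$.

## 3. Slow patches: cases (a) and (b)

Here $c<2\sqrt\Lambda$. For large $R>L$, the principal Dirichlet eigenvalue of $H$ on $(-R,R)$ exceeds $c^2/4$. If $\varphi_R$ is its eigenfunction, then $\varepsilon e^{-cy/2}\varphi_R$ is a subsolution for small $\varepsilon$. Thus $w(t,L)\gtrsim1$ for $t\ge1$. By (1) and comparison with a small constant, $u\gtrsim1$ on $0\le x\le ct+L$.

If $c\ge2\sqrt{r_3}$, then $e^{-cy/2}$ is a supersolution on $y\ge L$. Lemma 3(i) proves (b).

If $c<2\sqrt{r_3}$, take $r=r_3$. Let $U_0^-$ vanish on $x\ge0$. Let $U_0^+$ equal $2S$ on a half-line containing $L$ and $\operatorname{supp}u_0$, and vanish for large $x$. Since $\inf_tU^+(t,ct+L)>0$, comparison on $x\ge ct+L$ gives
$$u(t,x)\le KU^+(t,x),\qquad u(t+1,x+c)\ge\varepsilon U^-(t,x).$$
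This proves (T) in case (a). ∎

## 4. Fast patches: cases (c), (d) and (e)

### 4.1 The density at the patch

**Lemma 4.** *Let $\mu>0$. Suppose that $\kappa>0$, or that $\kappa=0$ and $\beta=3/2$. Then, for $t\ge1$,*
$$w(t,0)\asymp\sup_{y\ge0}w(t,y)\asymp t^{-\beta}e^{-\kappa t}.$$

*Proof.* Define $\Theta$ by $\Theta(0)=0$ and $\Theta'=\beta\varphi^{-2}\int_{-\infty}^y\varphi^2$. Then $\mathcal A\Theta=\beta$, and $\Theta=\beta y/(2\mu)$ on $y\le0$.

If $\beta>0$, then $\varphi$ is affine on $y\ge L$. The definition of $\beta$ then gives $\Theta'=(y-y_1)/2+O(y^{-2})$ at $+\infty$, for some $y_1$. So in all cases $D=\Theta-\Theta'^2$ satisfies $|D|\le C(1+y_-)$. Moreover,
$$q_0=t^{-\beta}e^{-\Theta/t}\qquad\text{satisfies}\qquad\mathcal Pq_0=Dt^{-2}q_0 .$$

Let $\chi^\pm=1\pm t^{-3/2}\Xi$. On $y>0$ either $\Theta$ or $\Xi$ vanishes identically, so $|D|+|\Theta'\Xi'|\le C(1+\Xi)$. On $y\ge-ct$ we also have $|D|\le Ct$. Therefore, by (3),
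$$\pm\frac{\mathcal P(q_0\chi^\pm)}{q_0}=\pm\frac D{t^2}+t^{-3/2}\Big[\Big(\frac D{t^2}-\frac3{2t}\Big)\Xi-\mathcal A\Xi+\frac{2\Theta'\Xi'}t\Big]\ge t^{-3/2}(\delta\Xi-C).$$
Where the last expression is negative, $\Xi$ is bounded and so $\chi^\pm\ge\frac12$. Hence, for large $K$, the functions $q^\pm=e^{\mp K/\sqrt t}q_0\chi^\pm$ satisfy
$$\pm\mathcal Pq^\pm\ge t^{-3/2}q^\pm\qquad\text{on }\{y\ge-ct,\ \chi^\pm>0\}.\tag{5}$$

*Upper bound.* At $y=-ct$ we have $e^{-\kappa t}\psi q^+\gtrsim t^{-\beta}e^{(\lambda^2+r_1)t}$. Lemma 3(i) gives the upper bound, since $\Theta\ge0$ and $\psi(1+\Xi)$ is bounded on $y\ge0$.

*Lower bound for $\kappa>0$.* On $\{\chi^->0\}$ we have $y\ge-C\log t$. Hence
$$Me^{-\kappa t}\psi q^-\le Ct^Ce^{-\kappa t}\le t^{-3/2}.$$
By (5), $(q^-)_+$ is a subsolution. It has compact support or Gaussian decay, so Lemma 3(ii) applies.

*Lower bound for $\kappa=0$, $\beta=3/2$.* Now $c^2/4=r_3$. With $\xi=(y-L)_+$, put
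$$\underline w=\varepsilon e^{1/\sqrt t}\,t^{-3/2}\,\xi\, e^{-c\xi/2-\xi^2/4t}.$$
For $\xi>0$ we have $\mathcal L\underline w=-\frac12t^{-3/2}\underline w$ and $\underline w\le C\varepsilon t^{-3/2}$. So $\underline w$ is a subsolution for small $\varepsilon$, and $w(t,L+1)\gtrsim t^{-3/2}$. The parabolic Harnack inequality gives $w(t+1,0)\gtrsim w(t,L+1)$. ∎

### 4.2 Upper bounds

Let $c>2\sqrt\Lambda$ and $r=r_1$. If $\mu>0$, set $(k,\beta')=(\lambda,\beta)$. If $\mu=0$, choose $k\in(\sqrt{r_1},c/2)$ and set $\beta'=0$. In both cases $c>2k$ and $c>c':=k+r_1/k$. By Lemma 4 or (2),
$$u(t,ct)\lesssim t^{-\beta'}e^{(k^2-ck+r_1)t}.\tag{6}$$

Take $U_0^+\asymp(1+x_+)^{-\beta'}e^{-kx_+}$. Then $U^+\lesssim\min(1,e^{-k(x-c't)})$. Hence $n=r_1-F_+(U^+)/U^+$ satisfies $n\le Ce^{-\delta(x-c't)}$ for every $\delta\in(0,k]$.

In (4) with $\sigma=c$ and $z\ge0$, this gives
$$\mathbb E\,n(s,B_s)\le Ce^{-\delta(c-c')s+\delta^2s},$$
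which is integrable in $s$ for small $\delta$. We now use the identity
$$e^{r_1t}G_t(ct-z)e^{-kz}=e^{(k^2-ck+r_1)t}G_t\big((c-2k)t-z\big)\tag{7}$$
and integrate over $|z-(c-2k)t|\le\sqrt t$. It follows that $U^+(t,ct)$ is at least a constant times the right side of (6).

Comparison yields $u\le KU^+$ on $x\le ct$. By (2), $u\to0$ uniformly on $x\ge ct$. Cases (c), (d) and (e) have $k<\sqrt{r_1}$, $k=\sqrt{r_1}$ and $k>\sqrt{r_1}$ respectively. Bramson's theorem gives the upper bound in (T).

### 4.3 Lower bounds

In cases (c) and (d), take $U_0^-\asymp(1+x_+)^{-\beta}e^{-\lambda x_+}$. The linear upper bound, (7) and Lemma 4 give
$$U^-(t,ct)\lesssim e^{-\kappa t}\int G_t(2\mu t-z)(1+z_+)^{-\beta}dz\lesssim t^{-\beta}e^{-\kappa t}\lesssim u(t,ct).$$
Together with (1), this yields $u\ge\varepsilon U^-$ on $0\le x\le ct$, $t\ge1$.

In case (e), fix $\sigma\in(2\sqrt{r_1},c)$. By §4.2, $u\lesssim\min(1,e^{-\sqrt{r_1}(x-2\sqrt{r_1}t)})$ on $x\le ct$. So $n=r_1-f(t,x,u)/u$ satisfies, for all small $\delta$,
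$$n\le Ce^{-\delta(x-2\sqrt{r_1}t)}+Ce^{\delta(x-ct)} .$$
For $z$ in a bounded set, the time integral in (4) is therefore bounded above. If $U^-_0$ vanishes on $x\ge0$, we get
$$u(t,\sigma t)\gtrsim t^{-1/2}e^{(r_1-\sigma^2/4)t}\gtrsim U^-(t,\sigma t).$$
Hence $u\ge\varepsilon U^-$ on $0\le x\le\sigma t$, $t\ge1$.

In all three cases Bramson's theorem completes the proof of (T). ∎

## 5. The threshold with $\mu=0$: case (f)

In Sections 5 and 6, $c=2\sqrt\Lambda$. Thus $\kappa=0$ and $w=\psi q$.

### 5.1 Barriers on $y\ge0$

This lemma is also used in case (g).

**Lemma 5.** *Let $\nu>0$, $p\in\{\frac23,1\}$ and $\alpha>0$. There is a constant $C_1$ such that, for every positive $C^1$ function $A$ with $t^pA'/A\to-\alpha$, the following hold on $y\ge0$ for large $t$.*

(i) *There is a supersolution $q^+>0$ with $q^+(t,0)=A$, $\ q^+_y(t,0)\le C_1t^{-p}A$ and $\psi q^+\lesssim A$.*

(ii) *If $t^pA\le1/C_1$, there is a subsolution $0\le q^-\le2A$, compactly supported in $y$, with $q^-(t,0)=A$ and $q^-_y(t,0)\ge t^{-p}A/C_1$.*

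*Proof.* (i) Let $\Psi_0(0)=0$ and $\Psi_0'=\varphi^{-2}\int_y^\infty\varphi^2$. Then $\mathcal A\Psi_0=-1$ and $\Psi_0$ grows linearly. By (3), for large $C$ the function $\Psi=\Xi+C\Psi_0$ satisfies $\mathcal A\Psi\le-\delta(1+\Psi)$. Also $\psi\Psi$ is bounded.

Put $q^+=A(1+Kt^{-p}\Psi)$ with $K=2\alpha/\delta$. Then
$$\mathcal Pq^+\ge At^{-p}(1+\Psi)\big(K\delta-\alpha-o(1)\big)\ge0 .$$

(ii) Let $\chi=1+\varepsilon t^{-p}(1-e^{-y})-t^{-3/2}\Xi$. By (3),
$$\mathcal P\chi\le C_2\varepsilon t^{-p}+t^{-3/2}(C-\delta\Xi),$$
with $C_2$ independent of $\varepsilon$. Where $\chi\le\frac12$ we have $t^{-3/2}\Xi\ge\frac12$, so $\mathcal P\chi<0$. Where $\chi\ge\frac12$ we have $\mathcal P\chi\le3C_2\varepsilon t^{-p}\chi$.

Take $\varepsilon=\alpha/(12C_2)$ and $q^-=A\chi_+$. Then $\mathcal Pq^-\le-\frac\alpha4t^{-p}q^-$. Finally, $M\psi q^-\le CA\le\frac\alpha4t^{-p}$ if $C_1$ is large. ∎

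### 5.2 Proof of case (f)

Now $\mu=0$, $\nu>0$ and $\lambda=c/2=\sqrt{r_1}$. On $y\le0$ we have $\varphi=1-k_0y$, where $k_0>0$ if $\beta=3/2$ and $k_0=0$ if $\beta=1/2$. We write barriers in the variable $v=e^{\lambda y}w=\varphi q$, for which
$$\mathcal Lw=e^{-\lambda y}(v_t-v_{yy})\quad(y<0),\qquad \frac{v_y}v=-k_0+\frac{q_y}q\quad(y=0).\tag{8}$$
Let $\ell=(3\omega^2t/\lambda)^{1/3}$. Then, for a constant $\alpha>0$,
$$\lambda\ell'=\omega^2/\ell^2=\alpha t^{-2/3}.\tag{9}$$

Let $\Sigma=\sin$ if $\beta=3/2$, and $\Sigma=\cos$ if $\beta=1/2$. For constants $d,y_0\ge0$, put $R=\ell+d$ and $s=y_0-y$. For $y_0\le s\le R$ define
$$V=e^{-\lambda\ell}R\,\Sigma\Big(\frac{\omega s}R\Big)\exp\Big(-\frac{R's^2}{4R}\Big).\tag{10}$$
Direct differentiation and (9) give, uniformly in $s$,
$$V_t-V_{yy}=\Big(-\lambda\ell'+\frac{\omega^2}{R^2}+\frac{3R'}{2R}-\frac{R''s^2}{4R}\Big)V=\Big(\frac12-\frac{2\lambda d}3+o(1)\Big)\frac Vt .\tag{11}$$
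Put $\xi=R-s$. Then $\Sigma(\omega s/R)=\sin(\omega\xi/R)$, and $RR'\to0$. Hence
$$0\le e^{\lambda\ell}V\le\omega\xi,\qquad e^{\lambda\ell}V\to\omega\xi\ \text{ locally uniformly in }\xi .\tag{12}$$

**Supersolution.** Take $d=0$. By (11), $V$ is a supersolution on $\{\xi\ge1,\ y\le0\}$. The function $A=V(t,0)$ satisfies $t^{2/3}A'/A\to-\alpha$ for every $y_0>0$. Continue $V$ to $y\ge0$ by Lemma 5(i). By (8), the corner at $y=0$ is admissible if
$$(V_y/V)(t,0)\ge-k_0+C_1t^{-2/3}.$$

- If $\beta=3/2$, the left side tends to $-1/y_0$. Take $y_0=2/k_0$.
- If $\beta=1/2$, the left side is at least $\frac\omega\ell\tan\frac{\omega y_0}\ell\ge\alpha y_0t^{-2/3}$. Take $y_0=C_1/\alpha$.

At $\xi=1$, the quantity $e^{-\lambda y}V$ has a positive limit. Lemma 3(i) and (12) give the upper bound in (T) with $X=ct-\ell$.

**Subsolution.** Take $y_0=0$, $d=3/\lambda$ and $\eta=\omega/(2\lambda)$. For $0\le\xi\le R$ put
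$$\underline v=\varepsilon\big(V+\eta e^{-\lambda\ell-\lambda\xi/2}\big).$$
By (11) and (12),
$$\underline v_t-\underline v_{yy}\le-\frac{\varepsilon\eta\lambda^2}4e^{-\lambda\ell-\lambda\xi/2},\qquad Me^{-\lambda y}\underline v^2\le C\varepsilon^2(1+\xi)^2e^{-\lambda\ell-\lambda\xi}.$$
So $\underline w=e^{-\lambda y}\underline v$ is a subsolution for small $\varepsilon$.

At $\xi=0$, $\underline w$ equals the constant $\varepsilon\eta e^{\lambda d}$, and we extend it to the left by that constant. This corner is admissible because
$$\underline v_y-\lambda\underline v=\varepsilon e^{-\lambda\ell}\big(\omega-\tfrac32\lambda\eta+o(1)\big)>0\qquad\text{at }\xi=0 .$$

At $y=0$, the function $A=\underline v(t,0)$ satisfies $t^{2/3}A\to0$. Also $t^{2/3}A'/A$ tends to $-3\alpha/2$ if $\beta=3/2$, and to $-\alpha$ if $\beta=1/2$. So we may continue to $y\ge0$ by Lemma 5(ii).

The logarithmic derivative of $\underline v$ at $0^+$ is at least $-k_0$. At $0^-$ it tends to $-\infty$ if $\beta=3/2$, and it is negative if $\beta=1/2$. So this corner is admissible too. Lemma 3(ii) and (12) give the lower bound in (T). ∎

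## 6. The threshold with $\mu>0$: case (g)

Now $\lambda=\lambda_*$, and (B) holds. For small $s>0$ define
$$j(s)=s^{\min(1,\theta)}\quad(\theta\ne1),\qquad j(s)=s\log(1/s)\quad(\theta=1).$$
Then $j(s)\ge s$, and for fixed $K>0$,
$$j(Ks)/j(s)\to K^{\min(1,\theta)}\qquad(s\to0).\tag{13}$$

### 6.1 The region behind the patch

The next lemma says that when the density at the patch is $A$, the region behind it absorbs a flux of order $A\,j(A)$.

**Lemma 6.** *Let $\alpha>0$. There is a constant $C_0$ such that the following holds for every positive $C^1$ function $A$ with $tA'/A\to-\alpha$. For large $t$ there are a subsolution $q^-$ and a supersolution $q^+$ on $-ct\le y\le0$ with*
$$q^\pm(t,0)=A,\qquad \psi q^\pm\asymp\min(1,Ae^{-\lambda y}),$$
$$q^-_y(t,0)\le C_0A\,j(A),\qquad q^+_y(t,0)\ge A\big(C_0^{-1}j(A)-C_0/t\big).$$

*Proof.* Since $c>2\sqrt{r_1}$, there is a decreasing wave $W$ with
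$$W''+cW'+r_1W-W^2=0,\qquad W(-\infty)=r_1,\qquad Q(z):=e^{\lambda z}W(z)\to1\quad(z\to\infty).$$
Then $Q''+2\mu Q'=WQ$ and $WQ\asymp e^{-\lambda|z|}$. Integrating gives
$$Q'(z)=e^{-2\mu z}\int_{-\infty}^ze^{2\mu s}WQ\,ds>0,\qquad Q'(z)\asymp j(e^{-\lambda z})\quad(z\to\infty).\tag{14}$$
In particular $-\lambda<W'/W<0$, and $W'/W\to-\lambda$ at $+\infty$.

*Subsolution.* Define $\ell(t)$ by $W(\ell)=MA$, and put $\psi q^-=W(y+\ell)/M$. This is a subsolution because $\ell'>0$. By (14), $(q^-_y/q^-)(t,0)=Q'(\ell)/Q(\ell)\asymp j(A)$.

*Supersolution.* Now define $\ell$ by $W(\ell)=mA/2$. Then $\lambda t\ell'\to\alpha$ and $\ell=O(\log t)$. Put
$$\psi q^+=\frac2mW(y+\ell)\chi,\qquad \chi=1+\frac{\gamma|y|}t,\qquad\gamma=\frac{\alpha+2}\mu .$$
We have $1\le\chi\le1+\gamma c$ and $\chi_t/\chi\ge-1/t$. With $W$ and $Q$ evaluated at $y+\ell$,
$$\frac{\mathcal Pq^+}{q^+}+m\psi q^+=\ell'\frac{W'}W-W+\frac{\chi_t}\chi+\Big(2\mu+\frac{2Q'}Q\Big)\frac\gamma{t\chi}+2W\chi\ \ge\ -\frac{\alpha+2}t+\frac{2\mu\gamma}{t\chi}+W .$$
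If $\chi\le2$, the right side is nonnegative by the choice of $\gamma$. If $\chi>2$, then $y+\ell<0$, so $W\ge W(0)$ and it is again nonnegative for large $t$.

Finally, $(q^+_y/q^+)(t,0)=Q'(\ell)/Q(\ell)-\gamma/t$, and (14) gives the stated bound. ∎

For $\beta=0$ and $\beta=1/2$ we take $A\asymp a$ and extend these barriers to $y\ge0$, in such a way that Lemma 3 applies and $\sup_{y\ge0}\psi q^+\to0$. This proves (T), because $a(t)e^{-\lambda y}=e^{-\lambda(x-X(t))}$.

### 6.2 The cases $\beta=3/2$ and $\beta=0$

If $\beta=3/2$, Lemma 4 gives $w(t,0)\asymp\sup_{y\ge0}w\asymp t^{-3/2}$. Take $A=t^{-3/2}$ in Lemma 6. Using (1), compare $w$ directly with multiples of the two barriers on $-ct\le y\le0$. This proves (T).

If $\beta=0$, the function $a$ in Theorem 1 satisfies
$$ta'/a\to-\max(1,1/\theta),\qquad ta\le1,\qquad t\,j(a)\to1 .$$
Glue the barriers of Lemmas 5 and 6 at $y=0$, with $p=1$.

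For the supersolution take $A=Ka$. The corner is admissible if $C_0^{-1}t\,j(A)-C_0\ge C_1$. By (13) this holds for large $K$.

For the subsolution take $A=\varepsilon a$. We need $tA\le1/C_1$ and $C_0t\,j(A)\le1/C_1$. Both hold for small $\varepsilon$.

### 6.3 The resonant case $\beta=1/2$

Here $\varphi$ is constant on $y\ge L$. With $\xi=y-L$, we have $\mathcal P=\partial_t-\partial_\xi^2$ there, and $\psi$ is a multiple of $e^{-c\xi/2}$. Let $a$ be the function in the column $\beta=1/2$ of Theorem 1. In all five rows, $ta'/a$ has a limit $-\alpha<0$ and $t\,j(a)\to\infty$.

**Lemma 7.** *For every $\delta>0$ there is a positive solution $h$ of $h_t=h_{\xi\xi}$ on $t,\xi>0$, with Gaussian decay in $\xi$, such that $h_\xi\le\delta h$. Its boundary value $\tilde a=h(\cdot,0)$ satisfies, as $t\to\infty$,*
$$\tilde a\asymp a,\qquad t\tilde a'/\tilde a\to-\alpha,\qquad h_\xi(t,0)\asymp\tilde a\,j(\tilde a).$$

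*Proof.* Choose a smooth, positive, nonincreasing function $\sigma$ on $[0,\infty)$ that equals $\sqrt t\,a(t)$ for large $t$. Put
$$a_1=\frac\sigma{\sqrt t},\qquad \mathcal N=\frac{e^{-\xi^2/4t}}{\sqrt{\pi t}},\qquad\mathcal D=-\mathcal N_\xi\ge0,\qquad J(t)=\frac1{\sqrt\pi}\int_0^1|\sigma'(ts)|\sqrt{\frac s{1-s}}\,ds .$$
Let $h=\mathcal D*a_1$, where $*$ is convolution in time. This is the positive solution with boundary value $a_1$. We have
$$\big(\mathcal N(\cdot,0)*a_1\big)(t)=\frac1{\sqrt\pi}\int_0^1\frac{\sigma(ts)\,ds}{\sqrt{s(1-s)}}=\sqrt\pi\,\sigma(0)-\int_0^tJ .$$
The Laplace transforms of $\mathcal D$ and $\mathcal N$ are $e^{-\xi\sqrt p}$ and $e^{-\xi\sqrt p}/\sqrt p$. Hence
$$h=\sqrt\pi\,\sigma(0)\mathcal N-\mathcal N*J,\qquad h_\xi=-\sqrt\pi\,\sigma(0)\mathcal D+\mathcal D*J .$$
So $h$ has Gaussian decay, and $h_\xi(t,0)=J(t)$.

For large $t$ we have $|\sigma'(ts)|\asymp|\sigma'(t)|$ on $\frac12\le s\le1$. Therefore
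$$J(t)\asymp t^{-3/2}\int_0^t|\sigma'(\tau)|\sqrt\tau\,d\tau .$$
In the five rows of the table this is comparable to, respectively,
$$t^{-1}(\log t)^{-2},\qquad t^{-1}(\log t)^{-3},\qquad t^{-\frac12-\frac1{2\theta}},\qquad t^{-3/2}(\log t)^3,\qquad t^{-3/2}.$$
In each row it is comparable to $a\,j(a)$.

In particular $J\le Ca_1$ on $(0,\infty)$, so $h_\xi\le\mathcal D*J\le Ch$. Replacing $h$ by $h(\varepsilon^2t,\varepsilon\xi)$ with $\varepsilon=\delta/C$ finishes the proof. ∎

Set $k=c/4$ and apply Lemma 7 with $\delta=k/4$. Then $h\le\tilde ae^{\delta\xi}$. Write $\tilde\jmath=j(\tilde a)$, and fix $C_3$ such that
$$C_3^{-1}\tilde\jmath\le(h_\xi/h)(t,0)\le C_3\tilde\jmath .$$
Note that $\tilde\jmath\to0$, $\ t\tilde\jmath\to\infty$, $\ \tilde\jmath\,'=O(\tilde\jmath/t)$ and $\tilde a\le\tilde\jmath$.

Define $\rho^\pm$ on $[0,L]$ by
$$\rho^\pm(L)=0,\qquad(\rho^\pm)'(L)=1,\qquad\mathcal A\rho^+=-1,\qquad\mathcal A\rho^-=\delta_1 .$$
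Here $\delta_1>0$ is so small that $(\rho^-)'>0$ on $[0,L]$.

**Supersolution.** With $\eta=C_3\tilde\jmath$, put
$$q^+=Kh\quad(y\ge L),\qquad q^+=K\tilde a\,(1+\eta\rho^+)\quad(0\le y\le L).$$
On $(0,L)$ we have $\mathcal Pq^+=K\tilde a\,(\eta+O(1/t))\ge0$. The corner at $L$ is admissible by the choice of $\eta$.

Continue to $y\le0$ by Lemma 6, with $A=q^+(t,0)\sim K\tilde a$. This function satisfies $tA'/A\to-\alpha$. The logarithmic derivative of $q^+$ at $0^+$ is at most $C\tilde\jmath$, with $C$ independent of $K$. By (13), at $0^-$ it is at least
$$\big(C_0^{-1}K^{\min(1,\theta)}-o(1)\big)\tilde\jmath .$$
So this corner is admissible for large $K$. Also $\psi q^+\lesssim\tilde a\to0$ on $y\ge0$.

**Subsolution.** For $y\ge L$ put
$$q^-=\varepsilon h\,\big(1+\sqrt\varepsilon\,\tilde a\,e^{-k\xi}\big).$$
Since $\tilde a'<0$ and $h_\xi\le kh/4$,
$$\mathcal Pq^-=\varepsilon^{3/2}e^{-k\xi}\big(\tilde a'h+2k\tilde ah_\xi-k^2\tilde ah\big)\le-\tfrac12k^2\varepsilon^{3/2}\tilde a\,e^{-k\xi}h .$$
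On the other hand, $M\psi(q^-)^2\le C\varepsilon^2\tilde ae^{-k\xi}h$. So $q^-$ is a subsolution there for small $\varepsilon$. For small $\varepsilon$, its logarithmic derivative at $L^+$ is at least
$$C_3^{-1}\tilde\jmath-k\sqrt\varepsilon\,\tilde a\ \ge\ \eta:=\tilde\jmath/(2C_3).$$

On $[0,L]$ put $q^-=q^-(t,L)(1+\eta\rho^-)$. The corner at $L$ is then admissible. For small $\varepsilon$,
$$\mathcal Pq^-+M\psi(q^-)^2\le q^-(t,L)\big(-\delta_1\eta+O(1/t)+C\varepsilon\tilde a\big)\le0 .$$

Continue to $y\le0$ by Lemma 6, with $A=q^-(t,0)\sim\varepsilon\tilde a$. Again $tA'/A\to-\alpha$. The logarithmic derivative of $q^-$ at $0^+$ is at least $(\rho^-)'(0)\,\eta$. At $0^-$ it is at most
$$\big(C_0\varepsilon^{\min(1,\theta)}+o(1)\big)\tilde\jmath .$$
So this corner is admissible for small $\varepsilon$.

The function $\psi q^-$ is bounded and has Gaussian decay. Lemma 3 now gives (T). This completes the proof of Theorem 1. ∎

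## 7. Proof of Theorem 2

We use a Liouville theorem of Berestycki and Hamel [BH, Theorem 3.5]. It states that, for a concave $C^2$ KPP nonlinearity, an entire solution lying between two translates of a travelling wave is itself a translate of that wave.

Let $s_F$ be the positive zero of $F$. Concavity gives $F'(s_F)<0$. In the cases considered, $|X(t)-ct|\to\infty$ and $X'(t)\to c_*$. So for any $t_n\to\infty$, a subsequence of $u(t_n+t,X(t_n)+x)$ converges locally uniformly to an entire solution $u_\infty\le s_F$ of $u_t=u_{xx}+F(u)$. With $z=x-c_*t$, (T) gives
$$C^{-1}\Phi(z)\le u_\infty\le C\Phi(z).\tag{15}$$
Moreover, $u_\infty\to s_F$ as $z\to-\infty$, uniformly in $t$. This is because a bounded entire solution with positive infimum equals $s_F$.

**Trapping between two waves.** Choose $I=[s_F-\eta,s_F]$ on which $F'\le-\delta$. For every $z_0$ we have $\sup_{z\ge z_0}\Phi(z+R)/\Phi(z)\to0$ as $R\to\infty$. Hence, for large $R$, at any point where $\Phi(z+R)>u_\infty$ or $u_\infty>\Phi(z-R)$, both values being compared lie in $I$.

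The positive parts of these two differences are therefore bounded entire subsolutions of $v_t=v_{xx}-\delta v$, so they vanish. The Liouville theorem gives $u_\infty=\Phi(z-x_\infty)$. By (15), $|x_\infty|$ is bounded independently of the sequence.

For large $t$, define $x_0(t)$ by $\Phi(-x_0(t))=u(t,X(t))$. Then $x_0$ is bounded, and the claimed convergence holds locally uniformly in $z$. By (T) it is uniform on $z\ge-R$.

**The shift in case (c) with $\beta=0$.** Let $q=e^{\kappa t}w/\psi$, which is bounded by (2). It satisfies
$$(\varphi q)_t=(H-\Lambda)(\varphi q)-bw\varphi q .$$
For small $\varepsilon$ we have $w\lesssim(e^{-\kappa t}\psi)^\varepsilon$ and $\psi^\varepsilon\varphi\in L^2\cap L^\infty$. So the last term decays exponentially in both norms.

Since $\Lambda$ is a simple isolated eigenvalue, Duhamel's formula and interior estimates give $q(t,0)=q_\infty+O(e^{-\delta t})$. By Lemma 4, $q_\infty>0$.

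Put $Z=q_\infty e^{-\lambda(x-c_*t)}$, so that $Z(t,ct)=q_\infty e^{-\kappa t}$. Choose $\varepsilon\in(0,1)$ with $\varepsilon\kappa\le\delta$ and $(1+\varepsilon)\lambda^2<r_1$. Then
$$(\partial_t-\partial_x^2-r_1)Z^{1+\varepsilon}=\varepsilon\big(r_1-(1+\varepsilon)\lambda^2\big)Z^{1+\varepsilon}.$$
So for large $K$, the functions $Z+KZ^{1+\varepsilon}$ and $(Z-KZ^{1+\varepsilon})_+$ are a supersolution and a subsolution on $x\le ct$. They enclose $u$ on the parabolic boundary.

Thus $|u-Z|\le KZ^{1+\varepsilon}$ on $x\le ct$. Every limit therefore satisfies $e^{\lambda z}\Phi(z-x_\infty)\to q_\infty$ as $z\to\infty$. This determines $x_\infty$ uniquely, so $x_0(t)$ converges. ∎
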